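\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Dir}{\mathfrak{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Contact order and optimal approximants]{Contact order and the speed of optimal polynomial approximation on the bidisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
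We determine the exact order of decay of $\min_{\deg q\le n}\|1-pq\|^2$ for every polynomial $p$ that has no zeros in the bidisk but vanishes on the two-torus, in every Dirichlet-type space $\Dir_\alpha$, $\alpha\in\R$. When the zeros on the torus are isolated, the answer depends only on the contact order $K$, the order to which generic level curves of the rational inner function $\tilde p/p$ touch. The rate is $n^{-1-1/K}$ in the Hardy space. It changes form at $\alpha=1/2$, where an iterated logarithm appears. For the Hardy space we also find the leading constant when there is a single smooth zero, and the exact order in any number of variables.
\end{abstract}
\maketitle
\tablecontents

\section{Introduction and overview}

\subsection{Introduction}
A polynomial $p$ of one variable with no zeros in the unit disk $\D$ can be inverted approximately: there are polynomials $q$ for which $1-pq$ is small in the mean on the unit circle $\T$. The speed of this approximation carries little information about $p$. If $p$ has no zeros on $\T$, the best squared error in degree $n$ decays exponentially. Otherwise it has order $1/n$, whatever the number and multiplicities of the zeros. See \cite{GR54} for the origins of this question in prediction theory, and \cite{BCLSS15a} for weighted spaces.

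In two variables, the zeros of $p$ form a complex curve. This curve can run along the torus, or it can touch the torus at isolated points and stay very close to it nearby. We will show that the speed of approximation detects this geometry precisely.

For $\alpha\in\R$, the \emph{Dirichlet-type space} $\Dir_\alpha$ consists of the holomorphic functions $f=\sum\hat f(j,k)z_1^jz_2^k$ on $\D^2$ with
\[\|f\|_\alpha^2=\sum_{j,k\ge0}(j+1)^\alpha(k+1)^\alpha|\hat f(j,k)|^2<\infty .\]
The choices $\alpha=-1,0,1$ give the Bergman, Hardy, and Dirichlet spaces. We study
\[d_n(p,\alpha)=\min\big\{\|1-pq\|_\alpha^2\colon q\in\C[z_1,z_2],\ \deg q\le n\big\},\]
where $\deg$ denotes total degree. The minimizers are the \emph{optimal polynomial approximants} to $1/p$. For $\alpha=0$ they are the planar least squares inverses of filter design \cite{STJ72,BC21}. The polynomial $p$ is \emph{cyclic} in $\Dir_\alpha$ exactly when $d_n(p,\alpha)\to0$.

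Whether $d_n$ tends to zero is well understood. Neuwirth, Ginsberg, and Newman \cite{NGN70} treated the Hardy space, and B\'en\'eteau, Knese, Kosi\'nski, Liaw, Seco, and Sola \cite{BKKLSS16} characterized the cyclic polynomials in each $\Dir_\alpha$. See \cite{KKRS19,Sam26} for extensions, and \cite{NS26,BFP26} for recent progress on the zeros of the approximants.

The problem of finding how fast $d_n$ tends to zero was taken up by B\'en\'eteau, Condori, Liaw, Seco, and Sola \cite{BCLSS15b}. They obtained sharp rates for two classes that reduce to one variable, namely products $f(z_1)g(z_2)$ and functions of a single monomial. Sargent and Sola \cite{SS21,SS22} computed further examples on the ball and the bidisk. To our knowledge, the rate of decay in the Hardy space has not been determined for any polynomial whose zero set on $\T^2$ is finite and nonempty, even $2-z_1-z_2$. We solve the problem for all polynomials and all $\alpha$.

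Our starting point is the work of Bickel, Pascoe, and Sola \cite{BPS20} on rational inner functions $\tilde p/p$, where $\tilde p$ is the reflection of $p$ in the torus. They showed that the unimodular level curves of such a function have analytic branches, and that generic level curves enter a singularity through thin horns of negative slope. They also showed that two generic level curves touch to the same order as the zero set of $p$ touches the torus. This even integer is the \emph{contact order}, introduced in \cite{BPS18}. They used it to measure the integrability of derivatives. Here, the horns turn out to be the place where $1-pq$ cannot be made small, and the contact order tells us how long a piece of each horn is visible in degree $n$.

\subsection{Overview}
An irreducible polynomial with no zeros in $\D^2$ can meet $\T^2$ in three ways, illustrated by
\[1-z_1,\qquad 1-z_1z_2,\qquad 2-z_1-z_2 .\]
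We speak of \emph{line}, \emph{curve}, and \emph{point type}. Set
\[\Lambda_s(x)=\sum_{0\le k\le x}(k+1)^{-s},\]
which has order $x^{1-s}$, $\log x$, or $1$ according as $s<1$, $s=1$, or $s>1$. For the first two examples, $d_n$ has order $1/\Lambda_\alpha(n)$ and $1/\Lambda_{2\alpha}(n)$ respectively \cite{BCLSS15b}. Our main result covers every polynomial.

\begin{theorem*}[\ref{thm:main}]
Suppose $p$ has no zeros in $\D^2$ and vanishes somewhere on $\T^2$. Then $d_n(p,\alpha)$ is comparable to the largest of the rates attached to the irreducible factors of $p$. The rate is $1/\Lambda_\alpha(n)$ for a factor of line type and $1/\Lambda_{2\alpha}(n)$ for a factor of curve type. For a factor of point type with contact order $K$, it is
\begin{equation}\label{eq:rate}
\begin{cases}
n^{2\alpha-1-1/K}, & \alpha<\frac12,\\[4pt]
\dfrac{1}{\log n}\Big(\dfrac{\log\log n}{n}\Big)^{1/K}, & \alpha=\frac12,\\[10pt]
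\Big(\dfrac{\log n}{n}\Big)^{(2-2\alpha)/K}, & \frac12<\alpha<1,\\[8pt]
(\log n)^{-2}, & \alpha=1,\\[2pt]
1, & \alpha>1 .
\end{cases}
\end{equation}
\end{theorem*}

In particular, multiplicities play no role, and the cyclicity theorem of \cite{BKKLSS16} follows by asking which rates tend to zero. A less expected consequence is that a smaller zero set can make approximation slower. For $\frac12<\alpha<1$, every polynomial of point type is harder to invert than $1-z_1$, which vanishes on a whole circle.

The lower bounds come from measures on short arcs of the zero set that lie slightly \emph{outside} the closed bidisk. Their moments grow exponentially, and the logarithms in \eqref{eq:rate} record how much growth the norm tolerates. For the upper bounds, we first solve a one-variable problem on each line through the origin, in a way that is symmetric in the roots. This leaves an error concentrated on the horns, which we then cover by functions of smaller norm.

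\subsection{Refined results in the Hardy space}
When $\alpha=0$ and $p(0)=1$, the number $1/(1-d_n)$ is the minimum of $\|pq\|_0^2$ over $q$ with $q(0)=1$ and $\deg q\le n$. This is the error in predicting a stationary random field with spectral density $|p|^2$ from a triangle of side $n$ in its quarter-plane past. In this case we can say more.

\begin{theorem*}[\ref{thm:constant}]
If $p$ has a single zero on $\T^2$ and $\nabla p\ne0$ there, then $n^{1+1/K}d_n(p,0)$ converges to an explicit constant. For instance, with $\zeta$ the Riemann zeta function,
\[d_n(2-z_1-z_2,0)\sim\frac{\zeta(3/2)}{2\sqrt\pi}\,n^{-3/2}.\]
\end{theorem*}

\begin{theorem*}[\ref{thm:higher}]
In the Hardy space of a polydisk or ball of any dimension, a polynomial with boundary zeros but no interior zeros has error of exact order $n^{-1-\gamma}(\log n)^l$. The exponents are determined by the volume growth of an explicit family of semialgebraic sets.
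\end{theorem*}

\subsection{Structure of the paper}
Section \ref{sec:zero} recalls the local description of the zero set and converts it into estimates for the roots of slices. Section \ref{sec:lower} states the main theorem precisely and proves the lower bounds. The matching approximants are built in Section \ref{sec:upper}. Section \ref{sec:fine} contains the refinements for the Hardy space, and Section \ref{sec:ex} contains examples.

\section{Zero sets near the torus}\label{sec:zero}

\subsection{Preliminaries}
We write $\Z_p$ for the zero set of $p$ in $\C^2$. Integrals over $\T$ and $\T^2$ are normalized. The degree $n$ is always assumed large. The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, may depend on $p$, $\alpha$, and fixed auxiliary data, but not on $n$.

A zero of $p$ in $\D^2$ keeps $d_n$ bounded below, since evaluation at that point is continuous on $\Dir_\alpha$. We therefore adopt the following assumption.
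\begin{center}
(A1)\quad $p$ has total degree $m\ge1$, has no zeros in $\D^2$, and satisfies $p(0)=1$.
\end{center}

\begin{definition}
Let $f$ be an irreducible factor of $p$ that vanishes somewhere on $\T^2$. It has \emph{line type} if it is a constant multiple of $1-\bar\tau z_1$ or $1-\bar\tau z_2$ with $\tau\in\T$. Otherwise it has \emph{curve type} if $\Z_f\cap\T^2$ is infinite, and \emph{point type} if $\Z_f\cap\T^2$ is finite.
\end{definition}

By Hurwitz's theorem, for $\tau\in\T$ the polynomial $p(\tau,\cdot)$ either has no zeros in $\D$ or vanishes identically. Thus
\begin{equation}\label{eq:faces}
\Z_p\cap\overline{\D^2}\subseteq\T^2\quad\text{if $p$ has no factor of line type.}
\end{equation}
In particular, if $p$ has no zeros on $\T^2$, then $1/p$ is holomorphic near $\overline{\D^2}$, and its Taylor polynomials show that $d_n$ decays exponentially.

\subsection{Branches and contact order}
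Near $\tau\in\T^2$ we use the coordinates $\tau e^{it}=(\tau_1e^{it_1},\tau_2e^{it_2})$, with $t\in\C^2$ small. We need the following known result.

\begin{theorem}\label{thm:local}
Let $p$ satisfy (A1), let $f$ be a factor of curve or point type, and let $\tau\in\Z_f\cap\T^2$. Near $\tau$, the set $\Z_f$ is a finite union of branches $t_2=\psi(t_1)$, where each $\psi$ is a convergent Puiseux series.
\begin{itemize}
\item[A.] If $f$ has curve type, then $\psi$ is a power series with real coefficients, and $\psi(x)=-\kappa x+O(x^2)$ with $\kappa>0$.
\item[B.] If $f$ has point type, then as $x\to0$ in $\C$,
\begin{equation}\label{eq:branch}
\psi(x)=h(x)-i\beta x^{K_\psi}+o(|x|^{K_\psi}).
\end{equation}
Here $K_\psi\ge2$ is an even integer, $\beta>0$, and $h$ is a real polynomial with $h(0)=0$ and $h'(0)=-\kappa<0$.
\end{itemize}
\end{theorem}

Part A is a form of the smoothness theorem and Horn Lemma of \cite[Section 2]{BPS20}. The expansion in Part B comes from \cite{Kne15,BPS18,BPS20}. Both parts are stated together as the Puiseux Factorization Theorem in \cite[Section 1.1]{BKPS}. These sources use the half-plane coordinates $\tan(t_j/2)$. That change of variables is real analytic with positive derivative, so it preserves the form of the statements.

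\begin{definition}
If $\Z_p\cap\T^2$ is finite and nonempty, the \emph{contact order} $K$ of $p$ is the largest $K_\psi$ over all branches at all zeros on $\T^2$.
\end{definition}

By \cite[Theorem 3.1]{BPS20}, $K$ is also the highest order of contact between branches of two generic unimodular level curves of $\tilde p/p$.

\subsection{Slices}
Let $p$ satisfy (A1). For $z\in\C^2$, write
\[p(\lambda z)=\prod_{j=1}^m\big(1-a_j(z)\lambda\big),\qquad \rho(z)=\max_j|a_j(z)| .\]
The unordered tuple $(a_j(z))$ is continuous in $z$ and homogeneous of degree one, and $\rho\le1$ on $\overline{\D^2}$. Up to sign, the elementary symmetric functions of the $a_j(z)$ are the homogeneous parts of $p$. Hence \emph{a symmetric polynomial of degree $k$ in the $a_j(z)$ is a polynomial of degree at most $k$ in $z$}.

\begin{remark}\label{rem:cone}
Suppose $p$ has no factor of line type. By \eqref{eq:faces} there is $\rho_0<1$ such that $\rho\le\rho_0$ on the tori $\frac12\T\times\T$ and $\T\times\frac12\T$. If polynomials $F_n$ are $O(\rho_1^n)$ on both tori for some $\rho_1<1$, then Cauchy's estimates give $|\hat F_n(j,k)|\lesssim2^{\min(j,k)}\rho_1^n$. Thus, for some $c>0$, the coefficients with $\min(j,k)\le cn$ are $O(e^{-cn})$. A similar localization of Taylor coefficients is used in \cite{BKT26}.
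\end{remark}

The next lemma locates the points of $\T^2$ at which some $a_j$ is close to $1$.

\begin{lemma}[A Horn Lemma for slices]\label{lem:horn}
Let $p$ satisfy (A1), with $\Z_p\cap\T^2$ finite and nonempty and with contact order $K$. If $z\in\T^2$ and $a=a_j(z)$ is sufficiently close to $1$, then there are a zero $\tau\in\T^2$ and a branch at $\tau$, of slope $-\kappa$, such that $z=\tau e^{it}$ with $t\in\R^2$ and
\begin{equation}\label{eq:horn}
|t|\lesssim(1-|a|)^{1/K}+|1-a|,\qquad |t_2+\kappa t_1|\lesssim|t|^2+|1-a| .
\end{equation}
Moreover,
\begin{equation}\label{eq:rho}
\int_{\T^2}\rho^n\lesssim n^{-1/K}.
\end{equation}
\end{lemma}

\begin{proof}
The point $z/a$ lies in $\Z_p$ and is close to $\T^2$. By compactness it is close to a zero $\tau\in\T^2$, so it lies on a branch $\psi$ at $\tau$. Write $1/a=e^{i\sigma}$, where $|\sigma|\asymp|1-a|$ and $|\Im\sigma|\asymp1-|a|$. With $x=t_1+\sigma$, we have
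\[t_2+\sigma=\psi(x).\]
Since $\psi(x)=-\kappa x+O(|x|^2)$, the second estimate in \eqref{eq:horn} follows.

Now take imaginary parts in this equation and use \eqref{eq:branch}. We have $\Im x=\Im\sigma$. As $h$ is real, $\Im h(x)=O(|\Im\sigma|)$. As $K_\psi$ is even, $\Re (x^{K_\psi})=|x|^{K_\psi}+O(|\Im\sigma|)$. Therefore $|x|^K\le|x|^{K_\psi}\lesssim1-|a|$. Since $|t|\lesssim|x|+|\sigma|$, this gives the first estimate.

Finally, suppose $1-\rho(z)\le\epsilon$ with $\epsilon$ small. After multiplying $z$ by a unimodular scalar, we may assume that $a_j(z)=\rho(z)$ for some $j$. Then \eqref{eq:horn} shows that $z_2/z_1$ is within $C\epsilon^{1/K}$ of a fixed finite set. So $\{1-\rho\le\epsilon\}$ has measure $O(\epsilon^{1/K})$, and \eqref{eq:rho} follows from $\rho^n\le e^{-n(1-\rho)}$.
\end{proof}

\section{Contact order vs order of approximation}\label{sec:lower}

For an irreducible factor $f$ of $p$ that vanishes somewhere on $\T^2$, let $\E_n(f,\alpha)$ be $1/\Lambda_\alpha(n)$ if $f$ has line type, and $1/\Lambda_{2\alpha}(n)$ if $f$ has curve type. If $f$ has point type and contact order $K$, let $\E_n(f,\alpha)$ be given by \eqref{eq:rate}.

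\begin{theorem}\label{thm:main}
Let $p$ satisfy (A1) and vanish somewhere on $\T^2$, and let $\alpha\in\R$. Then
\[d_n(p,\alpha)\asymp\max_f\E_n(f,\alpha)\qquad(n\to\infty),\]
where $f$ ranges over the irreducible factors of $p$ that vanish somewhere on $\T^2$.
\end{theorem}

Each rate changes by a bounded factor when $n$ is doubled. The theorem therefore also holds if one bounds the degree of $q$ in each variable separately. We prove the lower bound in this section and the upper bound in the next.

\subsection{Measures on the zero set}
Measures on $\Z_p\cap\T^2$ are a standard obstruction to cyclicity \cite{BKKLSS16}. Since we only test against polynomials of bounded degree, we may use all of $\Z_p$.

\begin{lemma}\label{lem:dual}
Let $\mu$ be a compactly supported probability measure on $\Z_p$, and put $\mu_{jk}=\int z_1^jz_2^k\,d\mu$. For $n\ge m$,
\[\frac1{d_n(p,\alpha)}\le\sum_{j,k\le2n}(j+1)^{-\alpha}(k+1)^{-\alpha}|\mu_{jk}|^2 .\]
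\end{lemma}

\begin{proof}
If $r=1-pq$ with $\deg q\le n$, then $1=\int r\,d\mu=\sum_{j,k\le2n}\hat r(j,k)\mu_{jk}$. Apply the Cauchy--Schwarz inequality.
\end{proof}

For the rest of the paper, fix a smooth function $\varphi\ge0$ with compact support in $(1,2)$ and $\int\varphi=1$.

\begin{lemma}\label{lem:arc}
Let $\psi$ be a branch as in Theorem \ref{thm:local}, with a fixed determination on the positive axis. There is $\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$, set
\[E_k=\exp\Big(2k\max_{\delta\le x\le2\delta}|\Im\psi(x)|\Big),\]
and suppose that $E_k\le A(1+\delta k)$ for $k\le2n$. Then
\begin{equation}\label{eq:lower}
\frac1{d_n(p,\alpha)}\lesssim\Lambda_\alpha(1/\delta)^2+\frac1\delta\sum_{1/\delta<k\le2n}k^{-2\alpha}E_k,
\end{equation}
with a constant that may depend on $A$ but not on $\delta$.
\end{lemma}

\begin{proof}
Rotate the variables so that $\tau=(1,1)$. Let $\mu$ be the image of $\varphi(x)\,dx$ under $x\mapsto(e^{i\delta x},e^{i\psi(\delta x)})$. Then
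\[\mu_{jk}=\int\varphi(x)e^{i(j\delta x+k\psi(\delta x))}\,dx .\]
The triangle inequality and Parseval's identity give, respectively,
\begin{equation}\label{eq:parseval}
|\mu_{jk}|^2\le E_k,\qquad\sum_j|\mu_{jk}|^2\lesssim E_k/\delta .
\end{equation}

Suppose $j\notin[\kappa k/2,2\kappa k]$, so that $|j-\kappa k|\gtrsim j+k$. Write the phase as $\delta(j+k)\Phi(x)$. As $\delta\to0$, the function $\psi(\delta x)/\delta$ tends to $-\kappa x$ uniformly on a complex neighborhood of $[1,2]$. Hence, if $\delta_0$ is small, $|\Phi'|$ is bounded below on $[1,2]$ and each derivative of $\Phi$ is bounded above, uniformly in $j$, $k$, and $\delta$. Repeated integration by parts gives, for every $N$,
\[|\mu_{jk}|^2\lesssim E_k\big(1+\delta(j+k)\big)^{-2N-1}\lesssim(1+\delta j)^{-N}(1+\delta k)^{-N}.\]
By the first part of \eqref{eq:parseval}, the same bound holds if $j\in[\kappa k/2,2\kappa k]$ and $k\le1/\delta$. For $N>|\alpha|+1$, all these indices contribute $O(\Lambda_\alpha(1/\delta)^2)$ to the sum in Lemma \ref{lem:dual}.

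For the remaining indices we have $j\asymp k$ and $k>1/\delta$. The second part of \eqref{eq:parseval} then gives the last term in \eqref{eq:lower}.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}
We show that $d_n(p,\alpha)\gtrsim\E_n(f,\alpha)$ for each factor $f$.

If $f=1-\bar\tau z_1$, apply Lemma \ref{lem:dual} to the point mass at $(\tau,0)$. The other variable is handled in the same way. If $f$ has curve type, then $\psi$ is real on the real axis, so $E_k=1$. Lemma \ref{lem:arc} with $\delta=\delta_0$ gives $1/d_n\lesssim\Lambda_{2\alpha}(n)$.

Now let $f$ have point type and contact order $K$. A point mass at a zero on $\T^2$ gives $1/d_n\le\Lambda_\alpha(2n)^2$, which settles $\alpha\ge1$. For $\alpha<1$, choose a branch with $K_\psi=K$. By \eqref{eq:branch}, $E_k\le\exp(C_1k\delta^K)$ for some constant $C_1$. We will take
\[\delta=(T/n)^{1/K},\qquad1\le T\le\epsilon\log n,\]
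where $0<\epsilon\le1/(4C_1K)$ is fixed. If $k\le\delta^{-K}$, then $E_k\le e^{C_1}$. If $\delta^{-K}<k\le2n$, then
\[E_k\le e^{2C_1T}\le n^{1/(2K)}\le1/\delta\le\delta k,\]
because $K\ge2$. So \eqref{eq:lower} applies. There are three cases.

\smallskip
\noindent\textbf{Case 1:} $\alpha<\frac12$. Take $T=1$. Then
\[1/d_n\lesssim\delta^{2\alpha-2}+\delta^{-1}n^{1-2\alpha}\lesssim n^{1-2\alpha+1/K}.\]

\noindent\textbf{Case 2:} $\alpha=\frac12$. Take $T=\epsilon\log\log n$, so that $E_{2n}\le\log n$. Since $(E_k-1)/k$ is nondecreasing in $k$,
\[\sum_{k=1}^{2n}\frac{E_k}k\le\sum_{k=1}^{2n}\frac1k+E_{2n}\lesssim\log n .\]
Hence $1/d_n\lesssim\delta^{-1}\log n$.

\smallskip
\noindent\textbf{Case 3:} $\frac12<\alpha<1$. Take $T=\epsilon\log n$. The first term in \eqref{eq:lower} and the terms with $k\le\delta^{-K}$ contribute $O(\delta^{2\alpha-2})$. The rest contribute at most a constant times
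\[\delta^{-1}\delta^{K(2\alpha-1)}n^{2C_1\epsilon}=\delta^{2\alpha-2}\cdot\delta^{(K-1)(2\alpha-1)}n^{2C_1\epsilon}.\]
This is $O(\delta^{2\alpha-2})$ if $\epsilon$ is small enough. Hence $1/d_n\lesssim\delta^{2\alpha-2}$.

\smallskip
In each case we obtain the rate in \eqref{eq:rate}. \qed

\section{Constructions of approximants}\label{sec:upper}

Call a polynomial $r$ a \emph{residual} for $p$ if $p$ divides $1-r$. Since $d_n$ is nonincreasing and our rates are stable under doubling, it suffices to find residuals of degree $O(n)$ with $\|r\|_\alpha^2\lesssim\max_f\E_n(f,\alpha)$. As $d_n\le1$, we may assume $\alpha\le1$.

\subsection{Factors of line type}
Let $D_s$ be the space on $\D$ with squared norm $\sum(k+1)^s|\hat g(k)|^2$, so that $\Dir_\alpha=D_\alpha\otimes D_\alpha$. We use the normalized truncated reproducing kernels
\[v_{s,n}(x)=\frac1{\Lambda_s(n)}\sum_{k=0}^n(k+1)^{-s}x^k,\]
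which solve the one-variable problem for $1-x$, see \cite{BCLSS15a}. Note that $v_{s,n}(1)=1$.

\begin{lemma}\label{lem:kernel}
Let $s\le1$ and $|a|\le1$. Then $x\mapsto v_{s,n}(ax)$ has squared norm at most $1/\Lambda_s(n)$ in $D_s$, and multiplier norm at most $\sqrt2$ on $D_s$.
\end{lemma}

\begin{proof}
The first claim is a direct computation. The coefficients $b_k$ of $v_{s,n}$ are nonnegative and sum to $1$. For $s\le0$ the shift is a contraction on $D_s$, and the second claim follows. For $0<s\le1$, the Cauchy--Schwarz inequality gives
\[(j+1)^s\Big|\sum_kb_ka^k\hat g(j-k)\Big|^2\le\Big(\sum_k\frac{b_k(j+1)^s}{(j-k+1)^s}\Big)\sum_kb_k(j-k+1)^s|\hat g(j-k)|^2,\]
where $0\le k\le\min(j,n)$. Since $(j+1)^s\le(k+1)^s+(j-k+1)^s$, the first factor on the right is at most $2$. Now sum over $j$.
\end{proof}

Let $r$ be a residual for $p$, and put $v=v_{\alpha,n}(\bar\tau z_1)$. Then $v+(1-v)r$ is a residual for $(1-\bar\tau z_1)p$, and its norm is at most $\Lambda_\alpha(n)^{-1/2}+3\|r\|_\alpha$. The same holds in the second variable. Factors of line type can thus be added one at a time at the required cost. \emph{For the rest of this section, we assume that $p$ has no factor of line type.} We may also assume that $p$ vanishes somewhere on $\T^2$, since otherwise it has exponentially small residuals.

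\subsection{Symmetrizing over the roots}

\begin{lemma}\label{lem:sym}
Let $\omega$ be a one-variable polynomial with nonnegative coefficients and $\omega(1)=1$. Then
\[R_\omega(z)=1-\prod_{j=1}^m\big(1-\omega(a_j(z))\big)\]
is a residual for $p$ of degree at most $m\deg\omega$, and $|R_\omega|\le2^m\sum_j|\omega(a_j)|$ on $\overline{\D^2}$.
\end{lemma}

\begin{proof}
Write $1-\omega(x)=(1-x)w(x)$. Then $1-R_\omega=p\prod_jw(a_j)$. The last product is symmetric in the $a_j$, hence a polynomial in $z$, and the degree bound follows. The estimate comes from $|\omega|\le1$ on $\overline\D$ and the identity
\begin{equation}\label{eq:telescope}
R_\omega=\sum_j\omega(a_j)\prod_{i<j}\big(1-\omega(a_i)\big).\qedhere
\end{equation}
\end{proof}

Our main choice is $R_n:=R_{\omega_n}$, where
\[\omega_n(x)=x^n\Big(\frac{1+x+\dots+x^{n-1}}n\Big)^{16}.\]
The coefficients of $\omega_n$ are at most $1/n$, sum to $1$, and vanish below degree $n$. Thus
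\begin{equation}\label{eq:omega}
\int_\T|\omega_n(a\lambda)|^2\,d\lambda\le\frac{|a|^{2n}}n\qquad(|a|\le1).
\end{equation}
Averaging over the rotations $z\mapsto\lambda z$ and using Lemma \ref{lem:sym}, we get
\begin{equation}\label{eq:L2}
\|R_n\|_0^2\lesssim\frac1n\int_{\T^2}\rho^{2n}.
\end{equation}

\subsubsection{The range $\alpha<\frac12$}
We claim that
\[\|R_n\|_\alpha^2\lesssim n^{2\alpha}\|R_n\|_0^2+e^{-cn}.\]
For $\alpha\ge0$ this holds because $\deg R_n=O(n)$. For $\alpha<0$, note that $|R_n|\lesssim\rho_0^n$ on the two tori of Remark \ref{rem:cone}. So, up to an exponentially small error, only coefficients with $j\asymp k\asymp n$ contribute, and the claim again follows.

By \eqref{eq:L2}, we always have $\|R_n\|_\alpha^2\lesssim n^{2\alpha-1}$. This is the required bound if $p$ has a factor of curve type. Otherwise $\Z_p\cap\T^2$ is finite, and \eqref{eq:rho} gives $\|R_n\|_\alpha^2\lesssim n^{2\alpha-1-1/K}$. Here $K$ is the contact order of $p$, which is the largest contact order of a factor.

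\subsubsection{Factors of curve type when $\alpha\ge\frac12$}
Suppose $p$ has a factor of curve type. For $\alpha>\frac12$ the bound $d_n\le1$ suffices. For $\alpha=\frac12$, take $\omega=v_{1,n}$. By \eqref{eq:telescope} and Lemma \ref{lem:kernel}, for $z\in\T^2$ the slice $\lambda\mapsto R_\omega(\lambda z)$ has squared $D_1$-norm $O(1/\log n)$. Hence
\[\|R_\omega\|_{1/2}^2\le\sum_{j,k}(j+k+1)|\hat R_\omega(j,k)|^2=\int_{\T^2}\|R_\omega(\,\cdot\,z)\|_{D_1}^2\,dz\lesssim\frac1{\log n}.\]

\subsection{Covering the horns}
It remains to treat the case where $\frac12\le\alpha\le1$ and $\Z_p\cap\T^2$ is finite. Let $K$ be the contact order of $p$, and let
\[\delta=(T/n)^{1/K},\qquad1\le T\lesssim\log n .\]
Note that $\delta\ge n^{-1/2}$. To a branch $\psi$ at $\tau$ of slope $-\kappa$, attach the thin parallelogram
\[H_\psi=\big\{\tau e^{it}\in\T^2\colon|t_1|\le\delta,\ |t_2+\kappa t_1|\le\delta^{5/4}\big\}.\]
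We say that a polynomial $u_\psi$ \emph{covers} $H_\psi$ if
\[\deg u_\psi\le n,\qquad|u_\psi|\lesssim1\ \text{on }\T^2,\qquad|1-u_\psi|\lesssim\delta^{1/8}\ \text{on }H_\psi .\]

\begin{lemma}\label{lem:patch}
Suppose $u_\psi$ covers $H_\psi$ for each of the finitely many branches $\psi$, and put
\[u=1-\prod_\psi(1-u_\psi)^{40K},\qquad r=u+(1-u)R_n .\]
Then $r$ is a residual for $p$ of degree $O(n)$. For a constant $c_0>0$ depending only on $p$,
\begin{equation}\label{eq:patch}
\|r\|_\alpha^2\lesssim\|u\|_\alpha^2+e^{-c_0T}n^{2\alpha-1-1/K}+n^{-6}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $1-r=(1-u)(1-R_n)$. Let $H=\bigcup_\psi H_\psi$.

Suppose that $z\in\T^2$ and that $a=a_j(z)$ satisfies both $|1-a|\le n^{-3/4}$ and $1-|a|\le c_0\delta^K$. Since $n^{-3/4}\le\delta^{3/2}$, Lemma \ref{lem:horn} shows that $z\in H$, provided $c_0$ is small and $n$ is large. On the other hand, $|1-a|>n^{-3/4}$ implies $|\omega_n(a)|\le(2n^{-1/4})^{16}$. So on $\T^2\setminus H$,
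\[|R_n|^2\lesssim n^{-8}+\sum_{j\colon|a_j|\le1-c_0\delta^K}|\omega_n(a_j)|^2 .\]
The roots in this sum satisfy $|a_j|^{2n}\le e^{-c_0T}\rho^n$. We integrate the right side over all of $\T^2$, using \eqref{eq:omega} and \eqref{eq:rho}, and obtain
\[\int_{\T^2\setminus H}|R_n|^2\lesssim n^{-8}+e^{-c_0T}n^{-1-1/K}.\]
On $H$ we have $|1-u|\lesssim\delta^{5K}\lesssim n^{-4}$. Since $u$ and $R_n$ are uniformly bounded on $\T^2$,
\[\|(1-u)R_n\|_0^2\lesssim n^{-8}+e^{-c_0T}n^{-1-1/K}.\]
This polynomial has degree $O(n)$, so passing to $\|\cdot\|_\alpha^2$ costs a factor $O(n^{2\alpha})$.
\end{proof}

A bounded holomorphic function of one variable cannot equal $1$ on an arc without being constant. On a segment of negative slope in $\T^2$ there is no such obstruction, and the next lemma takes advantage of this. We use the Sobolev norm
\[\|F\|_{W^\alpha}^2=\sum_{j,k}(1+|j|+|k|)^{2\alpha}|\hat F(j,k)|^2,\]
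which dominates $\|F\|_\alpha^2$ when $F$ is a polynomial and $\alpha\ge0$.

\begin{lemma}\label{lem:cover}
Let $\frac12\le\alpha<1$. Each $H_\psi$ is covered by a polynomial $u_\psi$ with
\[\|u_\psi\|_{W^\alpha}^2\lesssim\begin{cases}\delta/\log n,&\alpha=\frac12,\\ \delta^{2-2\alpha},&\frac12<\alpha<1.\end{cases}\]
\end{lemma}

\begin{proof}
Assume $\tau=(1,1)$, and write $\jb\xi=(1+\xi^2)^{1/2}$. Choose a Schwartz function $\chi$ with $\int\chi(\xi)e^{i\xi x}d\xi=1$ for $|x|\le1$. Define
\[g(\xi,\eta)=\chi(\xi)\,\varphi\big(\eta-\jb\xi/\kappa\big),\qquad G(x,y)=\iint g(\xi,\eta)e^{i(\xi x+\eta y)}\,d\xi\,d\eta .\]
Both are Schwartz functions, and $G(x,0)=1$ for $|x|\le1$. Because $\kappa>0$, the function $g$ is supported in the sector $S=\{\eta\ge0,\ \xi+\kappa\eta\ge0\}$.

Let $L=1$ if $\alpha>\frac12$, and let $L=\lfloor\frac18\log_2(1/\delta)\rfloor\asymp\log n$ if $\alpha=\frac12$. Put
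\[\varphi_L(\eta)=\frac1L\sum_{l=1}^L2^{-l}\varphi(2^{-l}\eta),\qquad G_L(x,y)=G(x,y)\int\varphi_L(\eta)e^{i\eta y}\,d\eta .\]
Then $|G_L|\le|G|$ and $|\partial_yG_L|\lesssim2^L\le\delta^{-1/8}$. Also $G_L(x,0)=1$ for $|x|\le1$. Therefore
\begin{equation}\label{eq:near1}
|1-G_L(x,y)|\lesssim\delta^{1/8}\qquad(|x|\le1,\ |y|\le\delta^{1/4}).
\end{equation}
The function $G_L$ arises in the same way as $G$ from the convolution $g_L$ of $g$ with $\varphi_L$ in the variable $\eta$. This convolution is still supported in $S$. Since $\varphi_L(\eta)\lesssim1/(L\eta)$ and $\varphi_L$ is supported in $[2,2^{L+1}]$, we have for every $N$
\begin{equation}\label{eq:gL}
|g_L(\xi,\eta)|\lesssim L^{-1}\jb\xi^{-N}\jb\eta^{-1}\jb{2^{-L}\eta}^{-N}.
\end{equation}

Let $U$ be the sum of all translates of $t\mapsto G_L\big(t_1/\delta,(t_2+\kappa t_1)/\delta\big)$ by $2\pi\mathbb Z^2$, viewed as a function on $\T^2$. On $[-\pi,\pi]^2$, the nontrivial translates contribute $O(\delta)$. Hence $|U|\lesssim1$, and \eqref{eq:near1} gives $|1-U|\lesssim\delta^{1/8}$ on $H_\psi$. By Poisson summation,
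\[\hat U(j,k)=\delta^2g_L(\xi,\eta),\qquad\text{where }\xi=\delta(j-\kappa k),\quad\eta=\delta k .\]
This vanishes unless $j,k\ge0$.

Observe that $1+j+k\lesssim\delta^{-1}\jb\xi\jb\eta$. If $j+k>n$, it follows that
\[\jb\xi\jb{2^{-L}\eta}\gtrsim\delta^{9/8}(j+k)\ge(j+k)^{7/16}.\]
By \eqref{eq:gL} with $N$ large, $\sum_{j+k>n}|\hat U(j,k)|\lesssim1/n$. Thus the part $u_\psi$ of $U$ of degree at most $n$ covers $H_\psi$.

Finally, we use \eqref{eq:gL} and sum first over $j$ to get
\[\|u_\psi\|_{W^\alpha}^2\lesssim\frac{\delta^{3-2\alpha}}{L^2}\sum_{k\ge0}\jb{\delta k}^{2\alpha-2}\jb{2^{-L}\delta k}^{-2}.\]
With either choice of $\alpha$ and $L$, the sum is $O(L/\delta)$. Hence $\|u_\psi\|_{W^\alpha}^2\lesssim\delta^{2-2\alpha}/L$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}
First let $\frac12\le\alpha<1$. Take the $u_\psi$ from Lemma \ref{lem:cover} and form $u$ as in Lemma \ref{lem:patch}. Recall that, for $0<\alpha<1$,
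\[\|F\|_{W^\alpha}^2\asymp\int_{\T^2}|F|^2+\int_{\T^2}\int_{\T^2}\frac{|F(z)-F(z')|^2}{|z-z'|^{2+2\alpha}}\,dz\,dz' .\]
Now $u$ is a fixed polynomial, without constant term, in the uniformly bounded functions $u_\psi$. Therefore $\|u\|_\alpha\le\|u\|_{W^\alpha}\lesssim\sum_\psi\|u_\psi\|_{W^\alpha}$.

If $\alpha=\frac12$, take $T=c_0^{-1}\log\log n$. Then \eqref{eq:patch} gives
\[\|r\|_{1/2}^2\lesssim\frac\delta{\log n}+\frac{n^{-1/K}}{\log n}\lesssim\frac1{\log n}\Big(\frac{\log\log n}n\Big)^{1/K}.\]
If $\frac12<\alpha<1$, take $T=7c_0^{-1}\log n$. Then \eqref{eq:patch} gives
\[\|r\|_\alpha^2\lesssim\delta^{2-2\alpha}+n^{-6}\lesssim\Big(\frac{\log n}n\Big)^{(2-2\alpha)/K}.\]

Now let $\alpha=1$, and again take $T=7c_0^{-1}\log n$. For a branch $\psi$ at $\tau$, put
\[u_\psi=v_{1,\nu}(\bar\tau_1z_1)\,v_{1,\nu}(\bar\tau_2z_2),\qquad\nu=\lfloor\delta^{-1/2}\rfloor .\]
Since $|1-v_{1,\nu}(e^{ix})|\le\nu|x|$, this polynomial covers $H_\psi$. By Lemma \ref{lem:kernel}, it has norm $O(1/\log n)$ in $\Dir_1$ and multiplier norm at most $2$. Hence $\|u\|_1\lesssim1/\log n$, and \eqref{eq:patch} gives $\|r\|_1^2\lesssim(\log n)^{-2}$. This completes the proof of Theorem \ref{thm:main}. \qed

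\section{Fine asymptotics in the Hardy space}\label{sec:fine}

In the Hardy space, slices also give a lower bound. Let $r=1-pq$ with $\deg q\le n$. The polynomial $\lambda\mapsto r(\lambda z)$ has degree at most $n+m$ and equals $1$ at a point of modulus $1/\rho(z)$. Applying the Cauchy--Schwarz inequality on each slice, we find
\begin{equation}\label{eq:slicelower}
d_n(p,0)\ge\int_{\T^2}\Big(\sum_{k=0}^{n+m}\rho^{-2k}\Big)^{-1},
\end{equation}
where the integrand is $0$ when $\rho=0$.

\subsection{The leading constant}

\begin{theorem}\label{thm:constant}
Let $p$ satisfy (A1). Suppose $p$ has exactly one zero $\tau$ on $\T^2$, and that $\nabla p(\tau)\neq0$. Let $K$, $\kappa$, and $\beta$ be the data \eqref{eq:branch} of the unique branch at $\tau$. Then
\[\lim_{n\to\infty}n^{1+1/K}d_n(p,0)=\frac{\Gamma(1+\frac1K)\,\zeta(1+\frac1K)}{\pi K}\left(\frac{(1+\kappa)^{K+1}}{2\beta}\right)^{1/K}.\]
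\end{theorem}

\begin{proof}
Assume $\tau=(1,1)$. Write $z=(\lambda,\lambda e^{i\theta})$ with $|\theta|\le\pi$, and regard $a_j$ and $\rho$, evaluated at $(1,e^{i\theta})$, as functions of $\theta$. The curve $\Z_p$ is smooth at $\tau$ and transverse to the diagonal. So, for $\theta$ near $0$, exactly one of the $a_j$ is close to $1$, and the others stay in a compact subset of $\D$. The one close to $1$ is $e^{-i\sigma}$, where $\sigma+\theta=\psi(\sigma)$. By \eqref{eq:branch}, $\sigma\sim-\theta/(1+\kappa)$ and $(1+\kappa)\Im\sigma\sim-\beta\theta^K/(1+\kappa)^K$. Thus
\[\log\rho(\theta)^2\sim-b\theta^K,\qquad b=\frac{2\beta}{(1+\kappa)^{K+1}} .\]
Substitute $\theta=n^{-1/K}y$ in \eqref{eq:slicelower}. By Fatou's lemma, $\liminf n^{1+1/K}d_n$ is at least
\[I=\frac1{2\pi}\int_\R\Big(\int_0^1e^{bxy^K}dx\Big)^{-1}dy=\frac1{\pi Kb^{1/K}}\int_0^\infty\frac{s^{1/K}}{e^s-1}\,ds,\]
and this is the stated constant.

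For the upper bound, expand
\[p=\sum_lp_l(\theta)\lambda^l,\qquad\frac1p=\sum_ke_k(\theta)\lambda^k,\qquad-\frac{\lambda\partial_\lambda p}p=\sum_{k\ge1}s_k(\theta)\lambda^k,\]
so that $s_k=\sum_ja_j^k$. The above description of the roots, and the fact that $\rho<1$ for $\theta\ne0$, give $|e_k|+|s_k|\lesssim e^{-ck\theta^K}$.

Let $G(x,y)$ be a smooth function that equals $1$ for $x\le\epsilon$, equals $0$ for $x\ge1$, and depends only on $x$ when $|y|$ is large. Put
\[q^*=\sum_{k=0}^ne_k(\theta)\,G(k/n,n^{1/K}\theta)\,\lambda^k .\]
The coefficient of $\lambda^k$ in $pq^*-1$ vanishes unless $\epsilon n<k\le n+m$. In that range it equals, with $y=n^{1/K}\theta$,
\[\sum_lp_le_{k-l}\Big(G\big(\tfrac{k-l}n,y\big)-G\big(\tfrac kn,y\big)\Big)=\frac{s_k}n\,\partial_xG\big(\tfrac kn,y\big)+O\big(n^{-2}e^{-ck\theta^K}\big).\]
By dominated convergence,
\begin{equation}\label{eq:energy}
n^{1+1/K}\int_{\T^2}|pq^*-1|^2\longrightarrow\frac1{2\pi}\int_\R\int_0^1|\partial_xG|^2e^{-bxy^K}\,dx\,dy .
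\end{equation}

Next we replace $q^*$ by a polynomial. The function $\lambda^ke^{ij\theta}$ is a monomial in $z$ exactly when $0\le j\le k$, so the terms of $q^*$ with $k\le\epsilon n$ are already polynomials. Let $k>\epsilon n$. The homogeneous part of $1/p$ of degree $k$ is bounded by $(k+1)^m\rho^k$. By Remark \ref{rem:cone}, the Fourier coefficients of $e_k$ outside $[ck,(1-c)k]$ are exponentially small. The $N$th derivative of the smooth periodic function $\theta\mapsto G(k/n,n^{1/K}\theta)$ is $O(n^{N/2})$. So its Fourier coefficients with $|j|>c\epsilon n$ have absolute sum smaller than any fixed power of $1/n$. It follows that $q^*$ is within $O(n^{-2})$, in $L^2(\T^2)$, of a polynomial of degree at most $n$. Hence $\limsup n^{1+1/K}d_n$ is at most the right side of \eqref{eq:energy}.

It remains to choose $G$. Let $0\le w\le1$ be smooth, supported in $(\epsilon,1)$, and equal to $1$ on $[2\epsilon,1-\epsilon]$. Let $Y$ be smooth and even, with $0\le Y(y)\le y^K$, such that $Y(y)=y^K$ for $|y|\le M$ and $Y$ is constant for large $|y|$. Set
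\[G(x,y)=\int_x^\infty w(s)e^{bsY(y)}ds\Big/\int_0^1w(s)e^{bsY(y)}ds .\]
The inner integral in \eqref{eq:energy} is then at most $\big(\int_0^1w(x)e^{bxy^K}dx\big)^{-1}$ for $|y|\le M$. It is $O(e^{-b\epsilon y^K})$ for all $y$, uniformly in $M$. Letting $M\to\infty$ and then $\epsilon\to0$ gives $\limsup n^{1+1/K}d_n\le I$.
\end{proof}

\subsection{More variables}
Let $\Omega$ be the unit polydisk or unit ball in $\C^d$. Let $X$ be the torus $\T^d$ or the unit sphere, respectively, with its normalized measure $|\cdot|$. For a polynomial $p$ with $p(0)=1$, define $a_j$ and $\rho$ as before, and define $d_n$ using the norm of $H^2(\Omega)$.

\begin{theorem}\label{thm:higher}
Suppose $p$ has no zeros in $\Omega$ and vanishes somewhere on $X$. Let $V(\epsilon)=|\{z\in X\colon\rho(z)\ge1-\epsilon\}|$. Then
\[d_n\asymp\frac{V(1/n)}n\asymp\frac{(\log n)^l}{n^{1+\gamma}}\]
for some rational $\gamma\ge0$ and some integer $l\ge0$.
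\end{theorem}

\begin{proof}
The proofs of Lemma \ref{lem:sym}, \eqref{eq:L2}, and \eqref{eq:slicelower} use only that $\rho\le1$ and that the measure is invariant under $z\mapsto\lambda z$, $\lambda\in\T$. They give, for $n\ge m$,
\[d_{17mn}\lesssim\frac1n\int_X\rho^{2n},\qquad d_n\gtrsim\frac1n\int_X\rho^{4n}.\]
The function $\rho$ is continuous and semialgebraic, and it attains the value $1$ on $X$. In particular $V(\epsilon)>0$ for $\epsilon>0$. By a theorem of Comte, Lion, and Rolin \cite{CLR00}, the volume of the fibers of a bounded semialgebraic family is a polynomial in globally subanalytic functions of the parameter and their logarithms. Expanding these functions in Puiseux series gives $V(\epsilon)\asymp\epsilon^\gamma|\log\epsilon|^l$ as $\epsilon\to0$.

Thus $V(2\epsilon)\lesssim V(\epsilon)$ for all $\epsilon>0$, and
\[V(1/n)\lesssim\int_X\rho^n\le\sum_{k\ge0}e^{-k}V\Big(\frac{k+1}n\Big)\lesssim V(1/n).\]
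The theorem follows.
\end{proof}

\section{A gallery of examples}\label{sec:ex}

Multiplying $p$ by a nonzero constant does not change $d_n$, so we drop the normalization $p(0)=1$.

\subsection{A point competing with a circle}
On the zero set of $2-z_1-z_2$ we have $|z_2|^2=5-4\cos t$ when $z_1=e^{it}$. Here $K=2$ and $\kappa=\beta=1$, and Theorem \ref{thm:constant} gives the constant $\zeta(3/2)/(2\sqrt\pi)$ announced in the overview.

For the product $p=(1-z_1)(2-z_1-z_2)$, Theorem \ref{thm:main} gives
\[d_n(p,\alpha)\asymp\begin{cases}n^{\alpha-1},&\alpha\le\frac12,\\ n^{\alpha-1}(\log n)^{1-\alpha},&\frac12<\alpha<1,\\ 1/\log n,&\alpha=1.\end{cases}\]
The second factor adds no zeros in the closed bidisk, yet it determines the rate for $\frac12<\alpha<1$.

\subsection{The same zero with higher contact}
Consider $p=4-3z_1-z_2-z_1z_2+z_1^2$, the denominator of an example of Agler, McCarthy, and Young whose level curves are drawn in \cite{BPS20}. Its zero set is $z_2=(4-3z_1+z_1^2)/(1+z_1)$. For $z_1=e^{it}$,
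\[|z_2|^2=1+\frac{8(1-\cos t)^2}{1+\cos t}.\]
The only zero on $\T^2$ is again $(1,1)$, but now $K=4$, $\kappa=1$, and $\beta=\frac12$. Thus
\[d_n(p,0)\sim\frac{2^{5/4}\,\Gamma(5/4)\,\zeta(5/4)}{4\pi}\,n^{-5/4}.\]

\subsection{All exponents occur}
Let $K\ge2$ be even. By the Fej\'er--Riesz theorem, there is a polynomial $A$ with no zeros in $\overline\D$ such that $A(1)=1$ and $|A(x)|^2=1+|1-x|^K$ on $\T$. Then $|A|\ge1$ on $\D$, so $p=A(z_1)-z_2$ has no zeros in $\D^2$. Its only zero on $\T^2$ is $(1,1)$, with contact order $K$. Consequently, for polynomials that vanish on $\T^2$ but not in $\D^2$, the possible orders of $d_n(p,0)$ are exactly
\[n^{-3/2},\quad n^{-5/4},\quad n^{-7/6},\quad\dots,\quad\text{and}\quad n^{-1}.\]

\subsection{A linear polynomial in $d$ variables}
For $p=d-z_1-\dots-z_d$ we have $\rho(z)=|z_1+\dots+z_d|/d$. On $\T^d$, the quantity $1-\rho$ is comparable to the squared distance from the diagonal circle. Hence $V(\epsilon)\asymp\epsilon^{(d-1)/2}$, and Theorem \ref{thm:higher} gives $d_n\asymp n^{-(d+1)/2}$ in $H^2(\D^d)$.

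\end{document}
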